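\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}{\langle\nabla\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\vv}{[v^{\sigma_1},v^{\sigma_2}]}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Cubic-quintic NLS]{A short proof of scattering for the cubic-quintic NLS with non-vanishing boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

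\begin{abstract}
We revisit the cubic-quintic NLS
\[
(i\partial_t+\Delta)\psi=\alpha_1\psi-\alpha_3|\psi|^2\psi+\alpha_5|\psi|^4\psi
\]
on $\R^3$, near an energetically stable non-zero constant state. Killip, Murphy, and Visan showed that perturbations that are small in a weighted Sobolev space scatter in that space. We give a short proof of their theorem. Two algebraic identities replace the decomposition of frequency space into non-resonant regions and the estimates for singular bilinear multipliers. The solution is then obtained by contraction mapping.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the long-time behavior of solutions to the cubic-quintic nonlinear Schr\"odinger equation (NLS) that are close to an energetically stable non-zero constant. After rescaling, the constant is $1$ and the equation reads
\begin{equation}\label{E:psi}
(i\partial_t+\Delta)\psi=(|\psi|^2-1)\bigl(\beta(|\psi|^2-1)+1\bigr)\psi,\qquad (t,x)\in\R\times\R^3,
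\end{equation}
with $\beta\in\R$; see \cite{KMV}. The choice $\beta=0$ gives the Gross--Pitaevskii equation.

The perturbation $u=u_1+iu_2=\psi-1$ solves
\begin{equation}\label{E:u}
(i\partial_t+\Delta)u=2u_1+N(u),\qquad N=N_2+N_3+N_4+N_5,
\end{equation}
where $N_k$ is a homogeneous polynomial of degree $k$ in $(u_1,u_2)$. We will need an explicit formula only for the quadratic part:
\[
N_2(u)=(3+4\beta)u_1^2+u_2^2+2iu_1u_2.
\]
Put $\jb=\sqrt{2-\Delta}$, $U=|\nabla|\jb^{-1}$, and $H=|\nabla|\jb$. In the unknown $v=u_1+iUu_2$, equation \eqref{E:u} takes the equivalent form
\begin{equation}\label{E:v}
(i\partial_t-H)v=U\Re N(u)+i\Im N(u).
\end{equation}

Our purpose is to give a simple proof of the following theorem of Killip, Murphy, and Visan \cite[Theorem~1.1]{KMV}.

\begin{theorem}\label{T:main}
For each $\beta\in\R$ there is $\delta>0$ with the following property. If
\[
\|v_0\|_{X_0}:=\|\jb v_0\|_{L^2}+\|(x\times\nabla)v_0\|_{L^2}+\|xv_0\|_{L^2}\le\delta,
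\]
then \eqref{E:v} has a unique solution $v\in C(\R;H^1)$ with $v(0)=v_0$. Moreover, $e^{itH}v\in C(\R;X_0)$ and there are unique $v_\pm\in X_0$ such that
\begin{equation}\label{E:main}
\|e^{itH}v(t)-v_\pm\|_{X_0}\lesssim (1+|t|)^{-\frac1{36}}\|v_0\|_{X_0}^2\qtq{for}\pm t\ge0.
\end{equation}
\end{theorem}

\begin{remarks}
\textbf{1.} We prove uniqueness among all solutions of \eqref{E:u} that are continuous in $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$. This class contains the solutions with $v\in C_tH^1_x$, as well as the energy-space solutions of \cite{KMV:final,KMV}. Unlike \cite{KMV}, we do not use the global well-posedness theory of \cite{KMV:final}.

\textbf{2.} For $\beta=0$, scattering in three dimensions was first proved by Gustafson, Nakanishi, and Tsai \cite{GNT:3d}, under the stronger assumption that $\br{x}v_0$ is small in $H^1$. Audiard and Haspot \cite{AH} used related methods for the Euler--Korteweg system. Guo, Hani, and Nakanishi \cite{GHN} treated $\beta=0$ for small energy data with additional angular regularity, by means of generalized Strichartz estimates. Their hypotheses are not comparable with those above, and their conclusion does not involve the weighted norm.

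\textbf{3.} Apart from classical inequalities, the only results that we quote are linear dispersive and Strichartz estimates. These are stated in Section~\ref{SS:linear}.
\end{remarks}

\subsection{Strategy of the proof}
The difficulty is to bound $Jv$ in $L^2$, where $J=e^{-itH}xe^{itH}$. After a normal form transformation, the quadratic nonlinearity is $U$ applied to a bilinear expression in $v$ and $\bar v$. Such an interaction has a phase $\Phi=H(\xi)\pm H(\xi_1)\pm H(\xi_2)$, input group velocities $V_1,V_2$, and an output group velocity $V_0$. Applying $J$ produces the growing factor $tU(\xi)(V_0-V_1)$.

The proofs in \cite{GNT:3d,KMV} remove this growth by the space-time resonance method (see also \cite{GMS}). They cut frequency space into regions and, on each region, divide by $\Phi$ or by a derivative of $\Phi$ in order to integrate by parts. These divisors degenerate for nearly parallel waves of low frequency. Narrow angular cutoffs are therefore needed, together with a bilinear estimate for rough symbols. The argument of \cite{KMV} uses thirteen regions, and bounds Sobolev norms of the resulting symbols at every pair of dyadic frequencies.

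We never divide by $\Phi$ or by its derivatives. The part of $Jv$ orthogonal to $\xi$ is given by the rotation field $x\times\nabla$, which commutes with the equation. For the part parallel to $\xi$ we find an explicit formula
\begin{equation}\label{E:idea}
\tfrac{\xi}{\br\xi}\cdot(V_0-V_1)=a\cdot(V_1-V_2)+b\,\Phi+\text{a small remainder},
\end{equation}
valid at all frequencies. Up to bounded factors depending only on $\xi$, the coefficients satisfy Mikhlin-type bounds in $\xi_1$ and $\xi_2$ separately. The formula comes from computing two differences of squares, namely $|V_1|^2-|V_2|^2$ and $H(\xi)^2-(H(\xi_1)+H(\xi_2))^2$; see \eqref{E:id1} and \eqref{E:id2}. The coefficients are large at low frequencies, but this amounts to replacing $v$ by $U^{-1}v$, which still decays fast enough. All resulting terms are covered by the three bounds of Lemma~\ref{L:three}.

Our estimates hold for arbitrary functions in a fixed Banach space, not only for solutions. Consequently, neither a local theory nor a continuity argument is required.

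Several ingredients are borrowed. The normal form in Section~\ref{S:NF} is that of \cite{GNT:3d}, an instance of Shatah's method \cite{Sha}. From \cite{KMV} we take the use of the decay rate $t^{-7/9}$, the bounds on $xu$ and their application to the higher order terms, and the insight that rotations and time oscillation together control high-high interactions. We prove all of these in the form needed here. Writing a symbol as a combination of the phase and its gradient is also a known device: see Pusateri and Shatah \cite{PS} for wave equations, and \cite{HMN,GMS} for related arguments on quadratic NLS. To our knowledge, what is new is that \eqref{E:idea} holds with regular coefficients for the inhomogeneous dispersion relation $H$, and that this suffices for the theorem.

\subsection{Organization of the paper}
Section~\ref{S:notation} contains the linear and bilinear tools. Section~\ref{S:decay} introduces the solution space and proves the unweighted estimates. The normal form appears in Section~\ref{S:NF}. Sections~\ref{S:W1} and~\ref{S:W2} reduce the weighted estimate to a single term, which is decomposed in Section~\ref{S:dec} and estimated in Section~\ref{S:est}. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}.

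\section{Notation and useful lemmas}\label{S:notation}

Implicit constants may depend on $\beta$. We write $\|f\|_p$ for the norm in $L^p(\R^3)$, and set $\br a=\sqrt{2+|a|^2}$, $f^+=f$, and $f^-=\bar f$. The subscripts $1,2$ on $u$, $v$, and $F$ indicate real and imaginary parts. We use the operators
\[
D=-i\nabla,\qquad \Omega=x\times\nabla,\qquad \cL=i\partial_t-H,\qquad J=e^{-itH}xe^{itH}.
\]
For $M\in2^{\mathbb Z}$, let $P_M$, $P_{\le M}$, $P_{>M}$ be Littlewood--Paley projections with real radial symbols, and let $\|f\|_{\dot B^0_{q,1}}=\sum_M\|P_Mf\|_q$. A \emph{Mikhlin symbol} is one obeying $|\partial^\alpha\nu(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$; an example is $U(\xi)=|\xi|/\br\xi$. The operator $\nu(D)$ is then bounded on $L^p$ and on the Lorentz space $L^{p,2}$ for $1<p<\infty$.

The symbol of $H$ is $H(\xi)=h(|\xi|)$, where
\[
h(r)=r\br r=r^2+\gamma(r),\qquad \gamma(r)=\tfrac{2r}{r+\br r},\qquad h'(r)=\tfrac{2(1+r^2)}{\br r}\sim\br r.
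\]
Note that $\gamma(0)=0$ and $|\gamma^{(j)}(r)|\lesssim_j\br r^{-j}$ for $r\ge0$. Hence
\begin{equation}\label{E:E}
\nabla H(\xi)=2\xi+E(\xi),\qtq{where}E(\xi)=\gamma'(|\xi|)\tfrac{\xi}{|\xi|}\ \text{ is a Mikhlin symbol}.
\end{equation}
The Fourier transform turns $x$ into $i\nabla_\xi$, and so
\begin{equation}\label{E:J}
J=x-t(\nabla H)(D),\qquad [J,\nu(D)]=i(\nabla\nu)(D),\qquad D\times J=i\Omega.
\end{equation}
Moreover, $J$ commutes with $\cL$, and $\Omega$ commutes with radial Fourier multipliers.

\subsection{Linear estimates}\label{SS:linear}
Part (i) below is the stationary phase estimate \cite[Lemma~2.1]{GNT:3d} with $d=3$ and $p=6$. Part (ii) is contained in \cite[Theorem~2.1]{GNT:dd} for $H$ and in \cite{KT} for $-\Delta$.

\begin{proposition}[Dispersive and Strichartz estimates]\label{P:linear}\leavevmode
\begin{itemize}
\item[(i)] For $0\le\theta\le1$ and $t\ne0$,
\[
\|e^{-itH}f\|_6\lesssim|t|^{-1+\frac\theta3}\bigl\|U^{\frac13+\theta}\jb^{\frac{2\theta}3}f\bigr\|_{L^{6/5,2}}.
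\]
\item[(ii)] For $(q,r)\in\{(1,2),(\frac43,\frac32),(2,\frac65)\}$,
\[
\Bigl\|e^{-itH}f+\int_0^te^{-i(t-s)H}G(s)\,ds\Bigr\|_{L_t^\infty L_x^2\cap L_t^2L_x^6}\lesssim\|f\|_2+\|G\|_{L_t^qL_x^r}.
\]
The same holds with $-\Delta$ in place of $H$.
\end{itemize}
\end{proposition}

Since $|x|^{-1}\in L^{3,\infty}$, H\"older's inequality in Lorentz spaces \cite{ONeil} gives $\|f\|_{L^{6/5,2}}\lesssim\|xf\|_2$. Thus (i), with $\theta=0$ and $\theta=1$, yields for $t>0$ and $M\le1$
\begin{equation}\label{E:disp}
\|v\|_6\lesssim t^{-1}\|Jv\|_2,\qquad
\|P_MU^{-1}v\|_6\lesssim\min\{M^{\frac13}t^{-\frac23},M^{-\frac23}t^{-1}\}\|Jv\|_2.
\end{equation}

\subsection{Bilinear estimates}
Throughout, $\xi=\xi_1+\xi_2$. A symbol $m$ defines the operator
\[
m[f,g](x)=(2\pi)^{-3}\iint e^{ix\cdot\xi}m(\xi_1,\xi_2)\hat f(\xi_1)\hat g(\xi_2)\,d\xi_1\,d\xi_2,
\]
so that $1[f,g]=fg$ and $(\nu(\xi)m)[f,g]=\nu(D)m[f,g]$. We apply these operators only to $L^2$ functions whose Fourier support is a compact subset of $\R^3\setminus\{0\}$. We write $\nabla_1m$ for the gradient in $\xi_1$ with $\xi_2$ fixed, and define $\nabla_2m$ likewise.

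\begin{definition}[Symbol classes]
Given a positive function $\kappa(\xi_1,\xi_2)$, we say that $m\in S(\kappa)$ if $m$ is smooth on $(\R^3\setminus\{0\})^2$ and
\[
|\xi_1|^{|\alpha|}|\xi_2|^{|\alpha'|}\bigl|\partial_{\xi_1}^\alpha\partial_{\xi_2}^{\alpha'}m\bigr|\lesssim_{\alpha,\alpha'}\kappa\qtq{for all}\alpha,\alpha'.
\]
For vectors, this is understood componentwise. When parameters are present, the constants are required to be independent of them.
\end{definition}

By the product and quotient rules, $S(\kappa)S(\kappa')\subset S(\kappa\kappa')$, and $1/m\in S(1/\kappa)$ whenever $m\in S(\kappa)$ and $|m|\gtrsim\kappa$. Also, $\nabla_j$ maps $S(\kappa)$ to $S(\kappa/|\xi_j|)$. Mikhlin symbols in $\xi_1$ or in $\xi_2$ belong to $S(1)$.

Symbols in $S(1)$ need not be bounded on products of Lebesgue spaces \cite{GK}. However, the usual separation of variables \cite{CM} works if one factor is measured in a Besov norm.

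\begin{lemma}[Bilinear estimate]\label{L:bilinear}
If $m\in S(1)$, $1<p,q,r<\infty$, and $\frac1r=\frac1p+\frac1q$, then
\[
\|m[f,g]\|_r+\|m[g,f]\|_r\lesssim\|f\|_p\|g\|_{\dot B^0_{q,1}}.
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R^3\setminus\{0\})$ equal to one on the support of the symbol of $P_1$, and put
\[
c_{M,y}(\xi_1)=(2\pi)^{-3}\int m(\xi_1,M\eta)\chi(\eta)e^{-iy\cdot\eta}\,d\eta.
\]
Integration by parts in $\eta$ shows that $\br y^4c_{M,y}$ is a Mikhlin symbol, uniformly in $M$ and $y$. By Fourier inversion,
\[
m[f,P_Mg](x)=\int\bigl(c_{M,y}(D)f\bigr)(x)\,(P_Mg)(x+y/M)\,dy.
\]
Apply H\"older's inequality and sum in $M$. The bound for $m[g,f]$ follows by symmetry.
\end{proof}

Given signs $\sigma_1,\sigma_2$, we define the phase and the group velocities by
\[
\Phi=H(\xi)-\sigma_1H(\xi_1)-\sigma_2H(\xi_2),\qquad V_0=\nabla H(\xi),\qquad V_j=(\nabla H)(\sigma_j\xi_j).
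\]

\begin{lemma}[Product rules]\label{L:product}
Let $m$ be smooth on $(\R^3\setminus\{0\})^2$. Suppose that $\hat v(t)$ is supported in a fixed compact subset of $\R^3\setminus\{0\}$, that $\br xv\in C_tL_x^2$, and that $\partial_tv\in L^1_{t,\mathrm{loc}}L_x^2$. Then
\begin{align}
Jm\vv&=m[(Jv)^{\sigma_1},v^{\sigma_2}]+\bigl(i\nabla_1m-t(V_0-V_1)m\bigr)\vv,\label{E:prodJ}\\
t\bigl((V_1-V_2)m\bigr)\vv&=m[v^{\sigma_1},(Jv)^{\sigma_2}]-m[(Jv)^{\sigma_1},v^{\sigma_2}]\label{E:prodX}\\
&\quad+i(\nabla_2m-\nabla_1m)\vv,\notag\\
t(\Phi m)\vv&=-\cL\bigl(tm\vv\bigr)+im\vv\label{E:prodT}\\
&\quad+t\sigma_1m[(\cL v)^{\sigma_1},v^{\sigma_2}]+t\sigma_2m[v^{\sigma_1},(\cL v)^{\sigma_2}].\notag
\end{align}
\end{lemma}

\begin{proof}
Differentiating the Fourier transform of $m[f,g]$ gives
\[
xm[f,g]=m[xf,g]+i(\nabla_1m)[f,g].
\]
By \eqref{E:J}, we have $xv^\sigma=(Jv)^\sigma+t(\nabla H)(\sigma D)v^\sigma$. These two facts give \eqref{E:prodJ}. The same formula holds with the roles of the two factors exchanged, and subtracting the two versions gives \eqref{E:prodX}. Finally, \eqref{E:prodT} follows on expanding $\cL(tm\vv)$ by means of $i\partial_tv^\sigma=\sigma Hv^\sigma+\sigma(\cL v)^\sigma$.
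\end{proof}

\section{Decay via the energy norm}\label{S:decay}

Hardy's inequality in the frequency variable, applied to $e^{itH}v$, gives
\begin{equation}\label{E:hardy}
\||\nabla|^{-1}v\|_2+\|U^{-1}v\|_{H^1}\lesssim\|\jb v\|_2+\|\Omega v\|_2+\|Jv\|_2=\|e^{itH}v\|_{X_0}.
\end{equation}
To any $v$ with $e^{itH}v\in C([0,\infty);X_0)$, whether or not it solves \eqref{E:v}, we may therefore associate
\[
w=U^{-1}v,\qquad u=\Re v+i\Im w,\qquad F=(i\partial_t+\Delta)u-2u_1.
\]
These depend real-linearly on $v$. In the sense of distributions,
\begin{equation}\label{E:system}
\partial_tu_1=-\Delta u_2+F_2,\qquad\partial_tu_2=-(2-\Delta)u_1-F_1,\qquad\cL v=UF_1+iF_2.
\end{equation}

Let $Z$ be the real Banach space of such $v$ for which $e^{itH}v(t)$ converges in $X_0$ as $t\to\infty$ and
\[
\|v\|_Z:=\|e^{itH}v\|_{L_t^\infty X_0}+\|\jb v\|_{L_t^2L_x^6}+\|F\|_{L_t^1L_x^2}+\|\br t^{\frac45}F\|_{L_t^{4/3}L_x^3}<\infty.
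\]
Let $Z_0$ consist of those $v\in Z$ whose spatial Fourier support lies in some annulus $\{C^{-1}\le|\xi|\le C\}$ independent of $t$.

The subspace $Z_0$ is dense in $Z$. Indeed, the operators $P_{\le2^n}-P_{\le2^{-n}}$ commute with the map $v\mapsto F$ and converge strongly to the identity on $L^p$ for $1<p<\infty$. They also converge strongly on $X_0$, by Hardy's inequality and dominated convergence, because the gradients of their symbols are $O(|\xi|^{-1})$ and tend to zero pointwise. This convergence is uniform on the precompact set $\{e^{itH}v(t):t\ge0\}$.

\emph{From here to the end of Section~\ref{S:est}, we fix $v\in Z_0$ with $\|v\|_Z\le1$.} We also fix $T\in\{1,2,4,\dots\}$ and take all time norms over
\[
I=[T-1,2T-1],\qtq{on which}\br t\sim T.
\]
No constant will depend on $v$ or $T$. Write
\[
G_k=U\Re N_k(u)+i\Im N_k(u),\qquad 2\le k\le5.
\]
The restriction to $Z_0$ serves only to justify our computations. It ensures that Lemma~\ref{L:product} applies. It also ensures that $\hat u\in C_tH^1_\xi$ has fixed compact support, so that $e^{itH}G_k\in C_tX_0$.

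It is convenient to encode the Strichartz norm in the function
\begin{equation}\label{E:lambda}
\lambda(t)=1+\|\jb v(t)\|_6^{1/2},\qtq{which obeys}\|\lambda\|_{L^q(I)}\lesssim T^{\frac1q}\qtq{for}1\le q\le4.
\end{equation}

\begin{lemma}[Decay]\label{L:decay}
For $t\ge0$,
\begin{gather}
\|u\|_{H^1}+\|\Omega u\|_2\lesssim1,\qquad\|u\|_\infty\lesssim\lambda,\label{E:d1}\\
\|u\|_6+\|w\|_6\lesssim\br t^{-\frac79},\qquad\|u\|_3+\|w\|_{\dot B^0_{3,1}}\lesssim\br t^{-\frac7{18}},\qquad\|w\|_{\dot B^0_{6,1}}\lesssim\lambda\br t^{-\frac79}.\label{E:d2}
\end{gather}
\end{lemma}

\begin{proof}
The $H^1$ bound follows from \eqref{E:hardy}. As $i\Omega=D\times J$, we have $\|\Omega w\|_2\lesssim\|\Omega v\|_2+\|Jv\|_2$. The Gagliardo--Nirenberg inequality gives $\|u\|_\infty^2\lesssim\|u\|_6\|\nabla u\|_6\lesssim\|\jb v\|_6$. This proves \eqref{E:d1}.

Since $u=\Re Uw+i\Im w$, it suffices to prove \eqref{E:d2} for $w$. Using \eqref{E:disp} for $t\ge1$, and the Bernstein and Sobolev inequalities for $t\le1$, we find $\|P_{>1}w\|_6\lesssim\br t^{-1}$ and
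\[
\|P_Mw\|_6\lesssim\br t^{-\frac79}\min\bigl\{(M\br t^{\frac13})^{\frac13},(M\br t^{\frac13})^{-\frac23}\bigr\}\qtq{for}M\le1.
\]
The minimum and its square root are summable in $M$, uniformly in $t$. This gives the $L^6$ bound. It also gives the $\dot B^0_{3,1}$ bound, because
\[
\|P_Mw\|_3\le\|P_Mw\|_2^{1/2}\|P_Mw\|_6^{1/2}\lesssim\br M^{-\frac12}\|P_Mw\|_6^{1/2}.
\]
For the $\dot B^0_{6,1}$ bound, note in addition that for $M>1$,
\[
\|P_Mw\|_6\lesssim\min\{\br t^{-1},M^{-1}\lambda^2\}\le M^{-\frac29}\lambda\br t^{-\frac79}.\qedhere
\]
\end{proof}

\begin{lemma}[Bounds for weights]\label{L:weights}
We can write $xu=y+z$ with
\[
\|y\|_2\lesssim\br t\qtq{and}\|\jb^{-1}y\|_6+\|z\|_6\lesssim\br t^{\frac29}.
\]
\end{lemma}

\begin{proof}
It suffices to decompose $xf$ for $f\in\{v,w\}$. By \eqref{E:E} and \eqref{E:J}, we may take
\[
y=Jv+2tDf\qtq{and}z=(Jf-Jv)+tE(D)f.
\]
Apart from $Jw-Jv$, all terms are controlled directly by \eqref{E:hardy}, \eqref{E:d2}, and Sobolev embedding. Now
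\[
Jw-Jv=(U^{-1}-1)Jv+i(\nabla U^{-1})(D)v,
\]
and the two symbols here are $O(|\xi|^{-1})$ and $O(|\xi|^{-2})$, respectively. Hence
\[
\|Jw-Jv\|_6\lesssim\|\nabla(Jw-Jv)\|_2\lesssim\|Jv\|_2+\||\nabla|^{-1}v\|_2\lesssim1.\qedhere
\]
\end{proof}

\begin{lemma}[Quadratic bounds]\label{L:three}
Let $m\in S(1)$. For all choices of signs, and for either order of the two arguments,
\begin{align}
\|m[g,w^\pm]\|_{L_t^{4/3}L_x^{3/2}}&\lesssim T^{-\frac1{36}}\|g\|_{L_t^\infty L_x^2},\label{E:B1}\\
\|m[w^\pm,w^\pm]\|_{L_t^\infty L_x^2}&\lesssim T^{-\frac76},\label{E:B2}\\
\|m[(\cL v)^\pm,w^\pm]\|_{L_t^1L_x^2}&\lesssim T^{-\frac{13}{10}-\frac1{36}}.\label{E:B3}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:bilinear} with $(p,q)=(2,6)$, $(6,3)$, and $(3,6)$, respectively. By \eqref{E:system}, \eqref{E:lambda}, and \eqref{E:d2},
\begin{gather*}
\|w\|_{L_t^{4/3}\dot B^0_{6,1}}\lesssim T^{\frac34-\frac79},\qquad
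\|w\|_{L_t^\infty L_x^6}\|w\|_{L_t^\infty\dot B^0_{3,1}}\lesssim T^{-\frac79-\frac7{18}},\\
\|\cL v\|_{L_t^{4/3}L_x^3}\|w\|_{L_t^4\dot B^0_{6,1}}\lesssim T^{-\frac45+\frac14-\frac79}.
\end{gather*}
These are the stated powers of $T$.
\end{proof}

\begin{definition}
A function $G\in L^1(I;L^2)$ is \emph{acceptable} if
\[
\sup_{t\in I}\Bigl\|\int_{T-1}^te^{isH}G(s)\,ds\Bigr\|_2\lesssim T^{-\frac1{36}}.
\]
\end{definition}

We use three criteria, often without comment.
\begin{itemize}
\item $G$ is acceptable if it is $O(T^{-1/36})$ in one of the spaces $L_t^1L_x^2$, $L_t^{4/3}L_x^{3/2}$, $L_t^2L_x^{6/5}$. This follows from Proposition~\ref{P:linear}(ii).
\item $\cL Y$ is acceptable if $\|Y\|_{L_t^\infty L_x^2}\lesssim T^{-1/36}$, since $e^{itH}\cL Y=i\partial_t(e^{itH}Y)$.
\item If $G$ is acceptable and $\nu$ is any bounded measurable function, then $\nu(D)G$ is acceptable.
\end{itemize}

As $xe^{itH}=e^{itH}J$, our task is to show that $\jb G_k$, $\Omega G_k$, and $JG_k$ are acceptable. The first two present no difficulty.

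\begin{proposition}\label{P:unweighted}
Let $p(u)$ be a homogeneous polynomial of degree $k\in\{2,3,4,5\}$ in $(u_1,u_2)$, and let $\Gamma\in\{1,\nabla,\Omega\}$. Then
\begin{align}
\|\Gamma p(u)\|_{L_t^{4/3}L_x^{3/2}}&\lesssim T^{-\frac1{36}}\qtq{if}k=2,\label{E:p2}\\
\|\Gamma p(u)\|_{L_t^2L_x^{6/5}}&\lesssim T^{-\frac{19}{18}}\qtq{if}k\ge3,\label{E:p3}\\
\|p(u)\|_{L_t^1L_x^2}+\|\br t^{\frac45}p(u)\|_{L_t^{4/3}L_x^3}&\lesssim T^{-\frac1{180}}.\label{E:pF}
\end{align}
In particular, $\jb G_k$ and $\Omega G_k$ are acceptable.
\end{proposition}

\begin{proof}
We have $|\Gamma p(u)|\lesssim|u|^{k-1}|\Gamma u|$ and $\|\Gamma u\|_2\lesssim1$. Thus Lemma~\ref{L:decay} gives, on $I$,
\begin{align*}
\|\Gamma p(u)\|_{3/2}&\lesssim\|u\|_6\lesssim T^{-\frac79}&&(k=2),\\
\|\Gamma p(u)\|_{6/5}&\lesssim\lambda^2\|u\|_6^2\lesssim\lambda^2T^{-\frac{14}9}&&(k\ge3),
\end{align*}
and for every $k$,
\[
\|p(u)\|_2\lesssim\lambda^3\|u\|_3\|u\|_6\lesssim\lambda^3T^{-\frac76},\qquad\|p(u)\|_3\lesssim\lambda^3\|u\|_6^2\lesssim\lambda^3T^{-\frac{14}9}.
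\]
Integrate in time using \eqref{E:lambda}, noting that $\frac45+\frac34-\frac{14}9=-\frac1{180}$.
\end{proof}

\section{Normal form transformation}\label{S:NF}

The term $2iu_1u_2$ in $G_2$ lacks the factor $U$. Following \cite{GNT:3d}, we remove it by means of
\[
B(\xi_1,\xi_2)=(2+|\xi_1|^2+|\xi_2|^2)^{-1}\qtq{and}Y=B[u_2,u_2]-B[u_1,u_1].
\]

\begin{lemma}\label{L:NF}
There are symmetric symbols $A_1,A_2\in S(1)$, invariant under simultaneous rotations of $\xi_1$ and $\xi_2$, such that
\begin{equation}\label{E:NF}
G_2=U\bigl(A_1[v_1,v_1]+A_2[v_2,v_2]\bigr)-\cL Y-2iB[u_1,F_2]-2iB[u_2,F_1].
\end{equation}
\end{lemma}

\begin{proof}
Since $B[(2-\Delta)u_1,u_2]+B[u_1,-\Delta u_2]=u_1u_2$, the system \eqref{E:system} gives
\[
\partial_tY=-2u_1u_2-2B[u_1,F_2]-2B[u_2,F_1].
\]
As $i\partial_tY=\cL Y+U(2-\Delta)Y$, it follows that
\[
G_2=U\bigl((3+4\beta)u_1^2+u_2^2-(2-\Delta)Y\bigr)-\cL Y-2iB[u_1,F_2]-2iB[u_2,F_1].
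\]
Now $(2+|\xi|^2)B=1+2(\xi_1\cdot\xi_2)B$, while $u_1=v_1$ and $u_2=U^{-1}v_2$. Hence \eqref{E:NF} holds with
\[
A_1=4+4\beta+2(\xi_1\cdot\xi_2)B\qtq{and}A_2=-2\,\tfrac{\xi_1}{|\xi_1|}\cdot\tfrac{\xi_2}{|\xi_2|}\,\br{\xi_1}\br{\xi_2}B.\qedhere
\]
\end{proof}

\section{The weighted norm, part I}\label{S:W1}

We first treat the terms for which the two parts of $J=x-t(\nabla H)(D)$ can be estimated separately.

\begin{proposition}\label{P:W1}
The functions $JG_3$, $JG_4$, $JG_5$, $J\cL Y$, $JB[u_1,F_2]$, and $JB[u_2,F_1]$ are acceptable.
\end{proposition}

\begin{proof}
Let $p$ be the real or imaginary part of $N_k(u)$ with $k\ge3$. By Lemmas~\ref{L:decay} and~\ref{L:weights},
\[
\|xp\|_{6/5}\lesssim\lambda^2\bigl(\|y\|_2\|u\|_6^2+\|z\|_6\|u\|_2\|u\|_6\bigr)\lesssim\lambda^2T^{-\frac59},
\]
so that $\|xp\|_{L_t^2L_x^{6/5}}\lesssim T^{-1/18}$. By \eqref{E:p3}, the same bound holds for $p$, $tp$, and $tDp$. Therefore
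\[
Jp=xp-2tDp-tE(D)p\qtq{and}JUp=UJp+i(\nabla U)(D)p
\]
are acceptable, and hence so is $JG_k$.

For the remaining terms, we claim that
\begin{equation}\label{E:JB}
\|JB[u_j,g]\|_2\lesssim\br t^{\frac29}\|g\|_3,\qquad j=1,2.
\end{equation}
We have $B[f,g](x)=\iint K(x_1,x_2)f(x-x_1)g(x-x_2)\,dx_1\,dx_2$, where $K$ is the kernel of $(2-\Delta)^{-1}=\int_0^\infty e^{-2s}e^{s\Delta}\,ds$ on $\R^6$. The functions $\nabla K$ and $(1+|x_1|+|x_2|)K$ are integrable. Thus the operators with symbols $B$, $\xi_1B$, $\xi_2B$, and $\nabla_1B$ map $L^6\times L^3$ to $L^2$. Writing $f=(2-\nabla\cdot\nabla)\jb^{-2}f$, we deduce that $\|B[f,g]\|_2\lesssim\|\jb^{-1}f\|_6\|g\|_3$. Consequently,
\begin{align*}
\|JB[u_j,g]\|_2&\lesssim\|B[xu_j,g]\|_2+\|(\nabla_1B)[u_j,g]\|_2+t\|B[u_j,g]\|_{H^1}\\
&\lesssim\bigl(\|\jb^{-1}(xu)\|_6+\br t\|u\|_6\bigr)\|g\|_3,
\end{align*}
and \eqref{E:JB} follows from Lemmas~\ref{L:decay} and~\ref{L:weights}.

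Taking $g=u_j$ gives $\|JY\|_{L_t^\infty L_x^2}\lesssim T^{\frac29-\frac7{18}}=T^{-\frac16}$, so $J\cL Y=\cL JY$ is acceptable. Taking $g=F_l$ gives $\|JB[u_j,F_l]\|_{L_t^1L_x^2}\lesssim T^{\frac29+\frac14-\frac45}\le T^{-\frac14}$.
\end{proof}

\section{The weighted norm, part II}\label{S:W2}

Only the first term on the right-hand side of \eqref{E:NF} remains. Since $v_1$ and $v_2$ are linear combinations of $v$ and $\bar v$, it is covered by the following result.

\begin{proposition}\label{P:W2}
Let $A\in\{A_1,A_2\}$ and $Q=A\vv$, for any signs $\sigma_1,\sigma_2$. Then $JUQ$ is acceptable.
\end{proposition}

In this section we reduce the proposition to a single term. Splitting $JQ$ into its components parallel and orthogonal to the frequency, and using \eqref{E:J}, we get
\[
JUQ=i(\nabla U)(D)Q-\tfrac{iD}{|D|\br D}\times\Omega Q+\tfrac{D}{|D|}\Bigl(\tfrac{D}{\br D}\cdot JQ\Bigr).
\]
All the linear multipliers here are bounded. Rotation invariance of $A$ gives
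\[
\Omega Q=A[\Omega v^{\sigma_1},v^{\sigma_2}]+A[v^{\sigma_1},\Omega v^{\sigma_2}],
\]
while \eqref{E:prodJ} gives
\[
JQ=A[(Jv)^{\sigma_1},v^{\sigma_2}]+i\bigl(|\xi_1|\nabla_1A\bigr)[|\nabla|^{-1}v^{\sigma_1},v^{\sigma_2}]-t\bigl((V_0-V_1)A\bigr)\vv.
\]
Recall that $v=Uw$, and that $v$, $\Omega v$, $Jv$, and $|\nabla|^{-1}v$ are bounded in $L_t^\infty L_x^2$. Thus \eqref{E:B1} shows that $Q$, $\Omega Q$, and the first two terms of $JQ$ are acceptable. To prove Proposition~\ref{P:W2}, it therefore suffices to show that
\begin{equation}\label{E:goal}
t(\Psi A)\vv\ \text{ is acceptable},\qtq{where}\Psi=\tfrac{\xi}{\br\xi}\cdot(V_0-V_1).
\end{equation}

\section{Non-resonant decomposition}\label{S:dec}

This section is purely algebraic. We use the notation
\[
r_j=|\xi_j|,\qquad\omega_j=\sigma_j\tfrac{\xi_j}{r_j},\qquad R=r_1+r_2,\qquad\rho=\tfrac{R}{\br R},
\]
and abbreviate $h_j=h(r_j)$ and $h_j'=h'(r_j)$. Thus $V_j=h_j'\omega_j$. Observe that $\omega_j\in S(1)$, that $r_j,R,\xi\in S(R)$, and that $\br{r_j},\br R,h_j'\in S(\br R)$, with $h_1'+h_2'\sim\br R$.

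\begin{proposition}[Decomposition of $\Psi$]\label{P:dec}
Let $0<\mu\le1$. For any signs $\sigma_1,\sigma_2$, the symbol $\Psi$ is a finite sum of terms $\nu(\xi)m(\xi_1,\xi_2)$, where $\nu$ is bounded and $m$ has one of the following forms:
\begin{itemize}
\item[(a)] $m=a\cdot(V_1-V_2)$ with $a\in S(\rho^{-1})$;
\item[(b)] $m=b\,\Phi$ with $b\in S\bigl(\rho^{-1}(\rho+\mu)^{-1}\bigr)$;
\item[(c)] $m\in S(\mu^3\rho^{-2})$.
\end{itemize}
The number of terms and all bounds are independent of $\mu$.
\end{proposition}

Each of these three classes is closed under addition and under multiplication by $S(1)$. Let $\cN$ denote the class (a). We begin by exhibiting some of its members.

\begin{lemma}\label{L:null}
The class $\cN$ contains $r_1-r_2$, as well as the components of the vectors $R^{-1}\br R^2(\omega_1-\omega_2)$ and $\sigma_1\xi_1-\sigma_2\xi_2$.
\end{lemma}

\begin{proof}
Since $h'(r)^2=4(r^2+\br r^{-2})$, we have
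\begin{equation}\label{E:id1}
(V_1+V_2)\cdot(V_1-V_2)=(h_1')^2-(h_2')^2=4R\,(r_1-r_2)\bigl(1-\br{r_1}^{-2}\br{r_2}^{-2}\bigr).
\end{equation}
The last factor belongs to $S(1)$ and is at least $\frac34$. As $V_1+V_2\in S(\br R)$, solving for $r_1-r_2$ shows that $r_1-r_2\in\cN$.

Next,
\[
(h_1'+h_2')(\omega_1-\omega_2)=2(V_1-V_2)-(h_1'-h_2')(\omega_1+\omega_2),
\]
and the first equality in \eqref{E:id1} gives $h_1'-h_2'=\frac{V_1+V_2}{h_1'+h_2'}\cdot(V_1-V_2)$. Hence each component of $\omega_1-\omega_2$ has the form $a\cdot(V_1-V_2)$ with $a\in S(\br R^{-1})$. This proves the second claim. The third follows from the first two, because
\[
\sigma_1\xi_1-\sigma_2\xi_2=(r_1-r_2)\omega_1+r_2(\omega_1-\omega_2)\qtq{and}r_2R\br R^{-2}\in S(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:dec} for the $|v|^2$ terms}
Suppose $\sigma_1=-\sigma_2=\sigma$. Then $\xi=\sigma(\sigma_1\xi_1-\sigma_2\xi_2)$, so the components of $\xi$ belong to $\cN$. From $r_2^2=|\xi-\xi_1|^2$ we obtain
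\[
\Phi=(1+\sigma)|\xi|^2-2\sigma\,\xi\cdot\xi_1+\gamma(|\xi|)-\sigma\bigl(\gamma(r_1)-\gamma(r_2)\bigr).
\]
On the other hand, \eqref{E:E} gives $\br\xi\Psi=\xi\cdot V_0-2\sigma\,\xi\cdot\xi_1-\sigma\,\xi\cdot E(\xi_1)$. Eliminating $\xi\cdot\xi_1$, we arrive at
\[
\Psi=\frac{\Phi}{\br\xi}+\frac{\sigma}{\br\xi}\Bigl(\gamma(r_1)-\gamma(r_2)-\xi\cdot E(\xi_1)\Bigr)+\frac1{\br\xi}\Bigl(V_0-(1+\sigma)\xi-\frac{\gamma(|\xi|)}{|\xi|^2}\xi\Bigr)\cdot\xi.
\]
The first term is of type (b), with $\nu=\br\xi^{-1}$ and $b=1$. The last is a bounded function of $\xi$ dotted with $\xi$, and so is a sum of terms of type (a). The middle term is also of type (a). Indeed, $\xi\cdot E(\xi_1)\in\cN$, and
\[
\gamma(r_1)-\gamma(r_2)=(r_1-r_2)\int_0^1\gamma'\bigl(\theta r_1+(1-\theta)r_2\bigr)\,d\theta\in\cN.
\]
Here the integrand lies in $S(1)$ uniformly in $\theta$: applying $r_1^jr_2^l\partial_{r_1}^j\partial_{r_2}^l$ to it gives a quantity bounded by $\sup_rr^{j+l}|\gamma^{(j+l+1)}(r)|$.\qed

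\subsection{Proof of Proposition~\ref{P:dec} for the $v^2$ and $\bar v^2$ terms}
Suppose $\sigma_1=\sigma_2=\sigma$. By \eqref{E:E},
\[
\Psi=\tfrac{V_0}{\br\xi}\cdot\xi-2\sigma\tfrac{\xi}{\br\xi}\cdot\xi_1-\tfrac\sigma{\br\xi}\,\xi\cdot E(\xi_1).
\]
This is a sum of terms $\nu(\xi)Rm$ with $\nu$ bounded and $m\in S(1)$. Thus it suffices to decompose the single symbol $R$.

Let $\tilde\Phi=H(\xi)+\sigma(h_1+h_2)$, so that $\Phi\tilde\Phi=H(\xi)^2-(h_1+h_2)^2$. We have $h(r)^2=2r^2+r^4$ and, as the signs agree, $|\xi|^2=R^2-r_1r_2|\omega_1-\omega_2|^2$. Therefore
\begin{align*}
H(\xi)^2-h(R)^2&=-r_1r_2\,(2+|\xi|^2+R^2)\,|\omega_1-\omega_2|^2,\\
h(R)^2-(h_1+h_2)^2&=r_1r_2\bigl(4+4r_1^2+6r_1r_2+4r_2^2-2\br{r_1}\br{r_2}\bigr).
\end{align*}
Adding these gives
\begin{equation}\label{E:id2}
\Phi\tilde\Phi=r_1r_2\Bigl(3R^2+(\br{r_1}-\br{r_2})^2-(2+|\xi|^2+R^2)|\omega_1-\omega_2|^2\Bigr).
\end{equation}
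In the first term we substitute $4r_1r_2=R^2-(r_1-r_2)^2$, and in the second $\br{r_1}-\br{r_2}=R(r_1-r_2)/(\br{r_1}+\br{r_2})$. The result is
\[
\tfrac34R^4=\Phi\tilde\Phi+R^3n,
\]
where
\[
n=\Bigl(\frac34-\frac{r_1r_2}{(\br{r_1}+\br{r_2})^2}\Bigr)\frac{(r_1-r_2)^2}{R}+\frac{r_1r_2(2+|\xi|^2+R^2)}{R^2\br R^2}\cdot\frac{\br R^2}{R}|\omega_1-\omega_2|^2.
\]
By Lemma~\ref{L:null}, $n\in\cN$. Writing $R=(R^4+\mu^3R)/(R^3+\mu^3)$, we conclude that
\[
R=\frac{4R^3}{3(R^3+\mu^3)}\,n+\frac{4\tilde\Phi}{3(R^3+\mu^3)}\,\Phi+\frac{\mu^3R}{R^3+\mu^3}.
\]
The first term is of type (a). The third is of type (c), since $\rho\le R$. For the second, note that
\[
\tilde\Phi=\bigl(|\xi|^2+\sigma h_1+\sigma h_2\bigr)+\tfrac{\gamma(|\xi|)\xi}{|\xi|^2}\cdot\xi
\]
is a sum of symbols in $S(R\br R)$ multiplied by bounded functions of $\xi$. Since
\[
\frac{R\br R}{R^3+\mu^3}\lesssim\frac{\br R}{R(R+\mu)}\le\frac1{\rho(\rho+\mu)},
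\]
the second term is a sum of terms of type (b).\qed

\section{Estimation of non-resonant terms}\label{S:est}

We now prove \eqref{E:goal}, and with it Proposition~\ref{P:W2}. Apply Proposition~\ref{P:dec} with
\[
\mu=T^{-\frac3{10}}.
\]
The bounded factors $\nu(\xi)$ may be discarded, and $A\in S(1)$ may be absorbed into $m$. So we must show that $tm\vv$ is acceptable for $m$ of each of the three types. We will use repeatedly that $v=Uw$ and that $U_j:=U(\xi_j)$ belongs to $S(\rho)$ for $j=1,2$.

\subsection{Space non-resonant terms}
Let $m=a\cdot(V_1-V_2)$ be of type (a). We apply \eqref{E:prodX} to each component of $a$. With the sum over components understood, $tm\vv$ equals
\begin{align*}
&(aU_1)[w^{\sigma_1},(Jv)^{\sigma_2}]+i(r_2U_1\nabla_2\cdot a)[w^{\sigma_1},|\nabla|^{-1}v^{\sigma_2}]\\
&\qquad-(aU_2)[(Jv)^{\sigma_1},w^{\sigma_2}]-i(r_1U_2\nabla_1\cdot a)[|\nabla|^{-1}v^{\sigma_1},w^{\sigma_2}].
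\end{align*}
All four symbols belong to $S(1)$, so all four terms are acceptable by \eqref{E:hardy} and \eqref{E:B1}.

\subsection{Time non-resonant terms}
Let $m=b\,\Phi$ be of type (b). By \eqref{E:prodT}, $tm\vv$ equals
\begin{align*}
&-\cL\bigl(t(bU_1U_2)[w^{\sigma_1},w^{\sigma_2}]\bigr)+i(bU_1U_2)[w^{\sigma_1},w^{\sigma_2}]\\
&\qquad+t\sigma_1(bU_2)[(\cL v)^{\sigma_1},w^{\sigma_2}]+t\sigma_2(bU_1)[w^{\sigma_1},(\cL v)^{\sigma_2}].
\end{align*}
As $bU_1U_2\in S(1)$, the first two terms contribute $O(T^{-1/6})$ by \eqref{E:B2}. As $\mu bU_j\in S(1)$, estimate \eqref{E:B3} bounds the last two in $L_t^1L_x^2$ by
\[
T\mu^{-1}T^{-\frac{13}{10}-\frac1{36}}=T^{-\frac1{36}}.
\]

\subsection{The remainder}
Let $m$ be of type (c). Then $\mu^{-3}mU_1U_2\in S(1)$, and \eqref{E:B2} gives
\[
\|tm\vv\|_{L_t^1L_x^2}\lesssim T^2\mu^3T^{-\frac76}=T^{-\frac1{15}}.
\]
This proves \eqref{E:goal}.\qed

\section{Proof of the main result}\label{S:proof}

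\subsection{Existence and scattering}
Equation \eqref{E:v} is invariant under $v(t)\mapsto\bar v(-t)$, and the $X_0$ norm is invariant under conjugation. It therefore suffices to work with $t\ge0$. For $v\in Z$ and $2\le k\le5$, define
\[
(\cT_kv)(t)=-i\int_0^te^{-i(t-s)H}G_k(s)\,ds.
\]
This makes sense in $H^{-1}$, because $N_k$ maps $H^1$ to $L^{6/5}\subset H^{-1}$ and is Lipschitz on bounded sets.

Suppose first that $v\in Z_0$ and $\|v\|_Z\le1$. By Lemma~\ref{L:NF} and Propositions~\ref{P:unweighted}, \ref{P:W1}, and~\ref{P:W2}, the functions $\jb G_k$, $\Omega G_k$, and $JG_k$ are acceptable on every interval $[T-1,2T-1]$. Summing over $T$, and using homogeneity to remove the normalization, we get
\begin{equation}\label{E:cauchy}
\bigl\|e^{it'H}(\cT_kv)(t')-e^{itH}(\cT_kv)(t)\bigr\|_{X_0}\lesssim\br t^{-\frac1{36}}\|v\|_Z^k\qtq{for}0\le t\le t'.
\end{equation}
So the continuous $X_0$-valued function $e^{itH}\cT_kv$ is bounded and has a limit as $t\to\infty$. The $L_t^2L_x^6$ norm of $\jb\cT_kv$ is controlled by Proposition~\ref{P:linear}(ii) together with \eqref{E:p2} and \eqref{E:p3}, again summed over $T$. Finally, $\cL\cT_kv=G_k$, so by \eqref{E:system} the function $F$ associated with $\cT_kv$ is $N_k(u)$. This is controlled by \eqref{E:pF}. Altogether, $\cT_kv\in Z$ and
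\begin{equation}\label{E:bound}
\|\cT_kv\|_Z\lesssim\|v\|_Z^k.
\end{equation}

The map $\cT_k$ is the restriction to the diagonal of a symmetric map that is $k$-linear over $\R$. By \eqref{E:bound} and the polarization formula, this $k$-linear map is bounded from $Z_0^k$ to $Z$. Hence
\begin{equation}\label{E:lip}
\|\cT_kv-\cT_kv'\|_Z\lesssim\bigl(\|v\|_Z+\|v'\|_Z\bigr)^{k-1}\|v-v'\|_Z.
\end{equation}
Thus $\cT_k$ extends continuously from $Z_0$ to $Z$. The extension agrees with the integral above, since convergence of $v$ in $Z$ implies convergence of $N_k(u)$ in $L_t^\infty H_x^{-1}$. So \eqref{E:cauchy}--\eqref{E:lip} hold on all of $Z$.

By Proposition~\ref{P:linear}(ii), we have $\|e^{-itH}v_0\|_Z\le C_0\|v_0\|_{X_0}$; here $F=0$. If $\delta$ is small, then \eqref{E:bound} and \eqref{E:lip} show that
\[
v\mapsto e^{-itH}v_0+\sum_{k=2}^5\cT_kv
\]
is a contraction on the closed ball of radius $2C_0\|v_0\|_{X_0}$ in $Z$. Its fixed point solves \eqref{E:v} with $v(0)=v_0$. The limit $v_+=\lim_{t\to\infty}e^{itH}v(t)$ exists in $X_0$, and letting $t'\to\infty$ in \eqref{E:cauchy} gives \eqref{E:main}.

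\subsection{Uniqueness}
We adapt the standard argument for the energy-critical NLS; see, for example, \cite{CKSTT}. Let $u\in C(\R;H^1)$ be the solution of \eqref{E:u} just constructed. Let $u'\in C(I_0;\dot H^1)$ be any solution with the same data, on a compact interval $I_0\ni0$.

We first check that $u'\in L_t^\infty L_x^2$. Clearly $P_{>1}u'\in L_t^\infty H_x^1$. Suppose that $P_{\le1}N(u')\in L_t^\infty L_x^r$ for some $r\in[2,6]$. Apply $P_{\le1}$ to
\[
\partial_tu_1'=-\Delta u_2'+\Im N(u'),\qquad\partial_tu_2'=\Delta u_1'-2u_1'-\Re N(u'),
\]
and integrate the two equations in this order. Since $u'(0)\in H^1$, we obtain $u'\in L_t^\infty L_x^r$. Now $|N(u')|\lesssim|u'|^2+|u'|^5$ and $u'\in L_t^\infty L_x^6$, so by Bernstein's inequality our supposition holds for $r=3$. Then $u'\in L_t^\infty L_x^4$, and so it holds for $r=2$ as well.

Thus $d=u-u'$ belongs to $L_t^\infty H_x^1$, and
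\[
|(i\partial_t+\Delta)d|\lesssim(1+|u|^4+|u'|^4)|d|.
\]
The sets $u(I_0)$ and $u'(I_0)$ are compact in $L^6$. Hence for each $\eta>0$ we have $1+|u|^4+|u'|^4\le C_\eta+W$ with $\|W\|_{L_t^\infty L_x^{3/2}}\le\eta$. On any subinterval of length $\tau$ containing a time at which $d$ vanishes, the Strichartz estimates for $e^{it\Delta}$ give
\[
\|d\|_{L_t^\infty L_x^2\cap L_t^2L_x^6}\lesssim C_\eta\tau\|d\|_{L_t^\infty L_x^2}+\eta\|d\|_{L_t^2L_x^6}.
\]
Choosing first $\eta$ and then $\tau$ small, we see that $d=0$ on that subinterval. Finitely many steps cover $I_0$. Theorem~\ref{T:main} is proved.\qed

\end{document}
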